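\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathbf G}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathbb P}
\newcommand{\pa}{\operatorname{pa}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\End}{\operatorname{End}}

\title{Blessing of interaction: exact identifiability of discrete models with categorical latent variables and arbitrary measurement graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A latent variable model can be interpreted only where it is identifiable, but exact criteria for this are rare. Gu proved that a binary latent variable with two observed children of its own is identifiable precisely when it depends on the other latent variables. We give an exact criterion for every measurement graph and all numbers of latent states, when the conditional probability tables have full column rank. A parameter is identifiable if and only if each latent variable has at least two children, no set of children contains another, and no latent variable with exactly two children has a log odds that is additive in the other parents of those two children. No pure children are needed, and $p$ observed variables with enough categories can identify as many as $\binom{p}{\lfloor p/2\rfloor}$ latent variables. We also identify the number of latent variables, their numbers of states and the graph, and we find the dimension of the set of equivalent parameters. The criterion extends to vanishing latent proportions and to additional observed variables of low rank. For star forests we remove the rank assumption: if no latent variable has more states than all the others jointly, we determine exactly how many states are generically identifiable.
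\end{abstract}

\section{Introduction}

Models in which several discrete latent variables drive a vector of observed responses appear in cognitive diagnosis, medical diagnosis and causal representation learning. A bipartite \emph{measurement graph} records the latent parents of each response. Since the latent variables stand for skills, diseases or causes, one needs to know whether the distribution of the responses determines the parameters. This is the question of identifiability.

The usual approach, due to \citet{AMR}, splits the observed variables into three groups and applies the uniqueness theorem of \citet{Kruskal}. It gives sufficient conditions for identifiability at all, or almost all, parameter values. It says little about the exceptional values, although they may be the very submodels that a practitioner wants to test.

\citet{Gu22} found the exceptional set in an important case, the BLESS model. There the latent variables are binary and arbitrarily dependent, and the graph is a star forest, so that every observed variable is a \emph{pure} child, with a single parent. If each latent variable has two children, the parameters attached to a latent variable are identifiable if and only if it is not independent of the others. This is the \emph{blessing of dependence}. That paper leaves open the cases of latent variables with more than two states, of an unknown number of latent variables, and of vanishing latent proportions. It treats graphs beyond star forests only for a conjunctive response model.

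Later work has weakened the sufficient conditions. \citet{Chen} learn the structure of models with categorical latent variables from three pure children each, and \citet{Gu25} identifies the graph and the number of latent variables from two. \citet{LeeGu} and \citet{ZWG} replace pure children by two triangular or unit-diagonal blocks of the graph and a further child for each latent variable. Their conditions for identifying the parameters of $K$ latent variables require more than $2K$ observed variables, and they do not locate the exceptional set.

We give a necessary and sufficient condition that applies to each parameter value and to every graph. Our standing assumption is that the conditional probability tables have full column rank, which is automatic in the BLESS model. Apart from two conditions on the graph, the only obstruction comes from a latent variable with exactly two children. It occurs when the log odds of two of its states, given all other latent variables, is the sum of a function of the parents of one child and a function of the parents of the other. In a binary star forest this means independence. In general it means the absence of certain interactions, and it can occur under strong dependence. We also show that the whole latent structure is identifiable, even at the exceptional parameter values. The proofs rest on spaces of linear operators that are computed from the observed distribution, one for each pair of observed variables.

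Section~\ref{sec-setup} defines the model. Section~\ref{sec-main} states the main results and explains the technique. Section~\ref{sec-ext} relaxes the positivity and rank assumptions. Section~\ref{sec-check} expresses the criterion through the observed distribution, and Section~\ref{sec-disc} says what remains open. The Supplement contains the remaining proofs.

\section{Model setup and identifiability notions}\label{sec-setup}

\subsection{Categorical latent variables with a general measurement graph}

Write $[m]=\{1,\ldots,m\}$. There are $K$ latent variables $a_k\in[r_k]$ and $p$ observed variables $y_j\in[d_j]$, with $r_k,d_j\ge2$. The graph $\G$ gives each $y_j$ a set of parents $\pa(j)\subseteq[K]$ and each $a_k$ a nonempty set of children $\ch(k)=\{j:k\in\pa(j)\}$. For $T\subseteq[K]$, put $\Omega_T=\prod_{k\in T}[r_k]$ and $q_T=|\Omega_T|$. We abbreviate $\Omega=\Omega_{[K]}$ and $q_j=q_{\pa(j)}$. If $\alpha$ assigns states to some of the latent variables, $\alpha^j$ denotes its restriction to those in $\pa(j)$.

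A \emph{parameter} $(\nu,\Theta)$ consists of the proportions $\nu_\alpha=\nu(\alpha)=\PP(a=\alpha)$, $\alpha\in\Omega$, and of tables $\Theta^{(j)}$ of size $d_j\times q_j$. The column $\theta^{(j)}_\beta$ of $\Theta^{(j)}$ is the distribution of $y_j$ when its parents take the value $\beta$. The observed variables are independent given $a$, so their distribution is the tensor
\begin{equation}\label{eq-model}
\Pi=\sum_{\alpha\in\Omega}\nu_\alpha\,\theta^{(1)}_{\alpha^1}\otimes\cdots\otimes\theta^{(p)}_{\alpha^p}.
\end{equation}
We call a parameter \emph{regular} if it satisfies three assumptions.
\begin{itemize}
\item[(A1)] All proportions $\nu_\alpha$ are positive.
\item[(A2)] All entries of all tables are positive.
\item[(A3)] Each table $\Theta^{(j)}$ has full column rank $q_j$.
\end{itemize}
In the BLESS model, (A3) says only that the two columns of each table differ. In general it holds for almost all tables as soon as $d_j\ge q_j$.

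\subsection{Pointwise, strict and generic identifiability}

Fix $\G$ and $r=(r_1,\ldots,r_K)$; Theorem~\ref{thm-graph} will show that these can be recovered too. Two parameters are \emph{equivalent} if they give the same $\Pi$. Let $\phi$ be a bijection of $\Omega$ that permutes the states of each latent variable, and possibly permutes latent variables having the same children and the same number of states. If
\begin{equation}\label{eq-relabel}
\bar\nu_{\phi(\alpha)}=\nu_\alpha,\qquad \bar\theta^{(j)}_{\phi(\alpha)^j}=\theta^{(j)}_{\alpha^j}\qquad(j\in[p])
\end{equation}
for all $\alpha$, we call $(\bar\nu,\bar\Theta)$ a \emph{relabeling} of $(\nu,\Theta)$.

\begin{definition}
A parameter is \emph{identifiable} if every equivalent parameter, regular or not, is a relabeling of it. Its table $\Theta^{(i)}$ is \emph{identifiable} if the $i$th table of every equivalent parameter has the same columns, in some order. The model is \emph{strictly identifiable} if every regular parameter is identifiable, and \emph{generically identifiable} if Lebesgue almost every parameter is identifiable.
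\end{definition}

\section{Main theoretical results}\label{sec-main}

\subsection{The exact identifiability criterion and its illustrations}

Two conditions on the graph will be needed. The second is the subset condition of \citet{Kivva}.
\begin{itemize}
\item[(T)] Every latent variable has at least two children.
\item[(S)] $\ch(k)\not\subseteq\ch(l)$ whenever $k\ne l$.
\end{itemize}
Versions of the following fact appear in \citet{Gu22}, \citet{Kivva} and \citet{LeeGu}.

\begin{proposition}[Necessary conditions on the graph]\label{prop-nec}
If (T) or (S) fails, no regular parameter is identifiable.
\end{proposition}

Our first theorem recovers the structure. It needs neither pure children nor (S), and it holds whatever the dependence among the latent variables.

\begin{theorem}[Identifiability of the latent structure]\label{thm-graph}
Consider two models, with possibly different $K$, $r$ and $\G$. Suppose that each satisfies (T), and that in each no two latent variables have the same set of children. If regular parameters of the two models give the same $\Pi$, then the models have the same $K$, and the same $r$ and $\G$ after a permutation of the latent variables.
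\end{theorem}

Latent variables with the same children can always be merged into one, so that hypothesis cannot be dropped. We next define the obstruction to identifying the parameters. Write $\nu(s,\gamma)=\PP(a_k=s,\ a_{-k}=\gamma)$, where $a_{-k}$ collects the latent variables other than $a_k$.

\begin{definition}[Tied states]\label{def-tie}
Assume (A1) and (S), and let $\ch(k)=\{i,j\}$. Two states $s\ne t$ of $a_k$ are \emph{tied} if there are functions $u$ and $v$ with
\begin{equation}\label{eq-tie}
\log\frac{\nu(s,\gamma)}{\nu(t,\gamma)}=u(\gamma^i)+v(\gamma^j)\qquad\text{for all }\gamma\in\Omega_{[K]\setminus\{k\}}.
\end{equation}
Let $\tau_k$ be the number of ordered pairs of tied states of $a_k$, and let $\tau$ be the sum of $\tau_k$ over the latent variables with exactly two children.
\end{definition}

\begin{theorem}[Blessing of interaction]\label{thm-main}
Let $\G$ and $r$ be arbitrary, and let $(\nu,\Theta)$ be regular.
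\begin{itemize}
\item[(a)] The parameter is identifiable if and only if (T) and (S) hold and no latent variable with exactly two children has tied states.
\end{itemize}
Under (T) and (S), the following also hold.
\begin{itemize}
\item[(b)] The table $\Theta^{(i)}$ is identifiable if and only if no parent of $y_i$ with exactly two children has tied states.
\item[(c)] Near $(\nu,\Theta)$, the equivalent parameters form a smooth manifold of dimension $\tau$. The kernel of the Fisher information at $(\nu,\Theta)$ also has dimension $\tau$.
\end{itemize}
\end{theorem}

Thus the exceptional set does not involve $\Theta$, and it is a finite union of log-linear models for $\nu$. We give two illustrations.

\emph{Star forests.} Here $u$ and $v$ are constants. A latent variable $a_k$ with two children therefore has identifiable tables exactly when the $r_k$ conditional distributions of $a_{-k}$ given $a_k$ are pairwise distinct. For $r_k=2$ this is the blessing of dependence of \citet{Gu22}. For $r_k\ge3$, dependence is not enough. If $K=2$ and $\PP(a_2=1\mid a_1)$ takes the values $1/3,1/3,2/3$, then $a_1$ and $a_2$ are dependent but two states of $a_1$ are tied.

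\emph{The triangle.} Take three binary latent variables and three observed variables with four categories each, and let $\pa(j)=\{1,2,3\}\setminus\{j\}$. There are no pure children. For each $k$, condition \eqref{eq-tie} reduces to the same equation,
\[
\nu_{111}\nu_{122}\nu_{212}\nu_{221}=\nu_{112}\nu_{121}\nu_{211}\nu_{222}.
\]
So a regular parameter is identifiable exactly when the latent variables have a three-way interaction. If they have none, the equivalent parameters form a manifold of dimension six, however strong the pairwise associations are. Kruskal's theorem does not apply: for eight latent classes it asks for three Kruskal ranks with sum at least $18$, and each is at most $4$.

\begin{corollary}\label{cor-graph}
Consider models with $d_j\ge q_j$ for all $j$.
\begin{itemize}
\item[(a)] Generic identifiability holds if and only if (T) and (S) hold and no child of a latent variable with exactly two children has all $K$ latent variables as parents.
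\item[(b)] Strict identifiability holds if and only if (S) holds and every latent variable has at least three children.
\item[(c)] For $p\ge3$, the largest $K$ for which some such model is generically identifiable is $\binom{p}{\lfloor p/2\rfloor}$.
\end{itemize}
\end{corollary}

\subsection{Overview of the proof technique}\label{sec-tech}

For an observed variable $y_j$, let $V_j$ be the span of the vectors obtained from $\Pi$ by fixing all indices except the $j$th. For a linear operator $X\in\End(V_i)$, let $X\circ_i\Pi$ be the result of applying $X$ to the $i$th factor of $\Pi$. For $i\ne j$, define
\[
\A_{ij}=\{X\in\End(V_i):\ X\circ_i\Pi=Y\circ_j\Pi\ \text{ for some }Y\in\End(V_j)\}.
\]
This is an adjoint algebra of the tensor $\Pi$, in the sense of multilinear algebra \citep[see, e.g.,][]{BMW}. It depends only on the observed distribution. Multiplying by the value of a common parent of $y_i$ and $y_j$ can be done in either factor, so it gives an element of $\A_{ij}$. We will see that without ties, all elements of $\A_{ij}$ are diagonal in the basis formed by the columns of $\Theta^{(i)}$. The columns are then recovered as common eigenvectors.

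We compute $\A_{ij}$ in a setting that also covers Section~\ref{sec-zero}. A set $F\subseteq[p]$ is a \emph{core} for a parameter if
\begin{itemize}
\item[(F1)] every latent variable has at least two children in $F$;
\item[(F2)] for each $j\in F$, the table $\Theta^{(j)}$ has full column rank, and every value of the parents of $y_j$ has positive probability.
\end{itemize}
For a regular parameter under (T), $F=[p]$ is a core. Let $z$ range over the values of $(y_l)_{l\notin F}$, and put $\mu(\alpha,z)=\PP(a=\alpha,\ (y_l)_{l\notin F}=z)$. If $F=[p]$, then $z$ is absent and $\mu=\nu$.

For distinct $i,j\in F$, let
\[
E=E_{ij}=\{k:\ch(k)\cap F=\{i,j\}\},
\]
and write $\alpha=(s,\gamma)$ with $s\in\Omega_E$ and $\gamma\in\Omega_{[K]\setminus E}$. For $s,t\in\Omega_E$, consider the linear system
\begin{equation}\label{eq-key}
f(\gamma^i)\,\mu(t,\gamma,z)=h(\gamma^j)\,\mu(s,\gamma,z)\qquad\text{for all }\gamma,z,
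\end{equation}
in unknown real functions $f$ and $h$. By (F2), a solution has $f\equiv0$ if and only if $h\equiv0$. We say that the pair $\{i,j\}$ \emph{has a tie} if \eqref{eq-key} has a nonzero solution for some $s\ne t$. This is symmetric in $i$ and $j$, and it is impossible when $E$ is empty.

\begin{lemma}\label{lem-key}
Let $F$ be a core, and let $i,j\in F$ be distinct.
\begin{itemize}
\item[(a)] The columns of $\Theta^{(i)}$ form a basis of $V_i$.
\item[(b)] $X\circ_i\Pi=Y\circ_j\Pi$ holds if and only if
\begin{equation}\label{eq-XY}
X\theta^{(i)}_{t,\gamma^i}=\sum_{s\in\Omega_E}f_{st}(\gamma^i)\,\theta^{(i)}_{s,\gamma^i},\qquad
Y\theta^{(j)}_{s,\gamma^j}=\sum_{t\in\Omega_E}h_{st}(\gamma^j)\,\theta^{(j)}_{t,\gamma^j},
\end{equation}
where $(f_{st},h_{st})$ solves \eqref{eq-key} for every $s,t\in\Omega_E$.
\item[(c)] $\A_{ij}$ contains each operator $\theta^{(i)}_\beta\mapsto x(\beta)\theta^{(i)}_\beta$ for which $x$ depends only on the coordinates in $\pa(i)\cap\pa(j)$. All elements of $\A_{ij}$ are diagonal in the basis of (a) if and only if $\{i,j\}$ has no tie.
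\end{itemize}
\end{lemma}

\begin{proof}
With $e_z$ a standard basis vector, \eqref{eq-model} reads
\begin{equation}\label{eq-core}
\Pi=\sum_{\alpha,z}\mu(\alpha,z)\Big(\bigotimes_{l\in F}\theta^{(l)}_{\alpha^l}\Big)\otimes e_z .
\end{equation}
For each column of a table in $F$, choose a \emph{dual form}: a linear form equal to one on that column and to zero on the other columns of the table.

(a) Clearly $V_i$ lies in the span of the columns. By (F1), $\alpha$ is determined by $(\alpha^l)_{l\in F\setminus\{i\}}$. Applying the dual forms of these columns and summing over $z$ therefore gives $\nu_\alpha\theta^{(i)}_{\alpha^i}\in V_i$. By (F2), $V_i$ contains every column.

(b) Every latent variable outside $E$ has a child in $F\setminus\{i,j\}$, and those in $E$ have none. So $\gamma$ and $(\alpha^l)_{l\in F\setminus\{i,j\}}$ determine each other. Hence $X\circ_i\Pi=Y\circ_j\Pi$ is equivalent to the identities
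\begin{equation}\label{eq-slice}
\sum_t\mu(t,\gamma,z)\,\big(X\theta^{(i)}_{t,\gamma^i}\big)\otimes\theta^{(j)}_{t,\gamma^j}
=\sum_s\mu(s,\gamma,z)\,\theta^{(i)}_{s,\gamma^i}\otimes\big(Y\theta^{(j)}_{s,\gamma^j}\big)
\end{equation}
for all $\gamma$ and $z$. Apply the dual form of $\theta^{(j)}_{t,\gamma^j}$ to the second factor. Whenever $\mu(t,\gamma,z)>0$, this shows that $X\theta^{(i)}_{t,\gamma^i}$ lies in the span of the $\theta^{(i)}_{s,\gamma^i}$, $s\in\Omega_E$. By (F2) this covers every column of $\Theta^{(i)}$. So $X$ has the form \eqref{eq-XY}, and by symmetry so does $Y$. For operators of this form, equating the coefficients of $\theta^{(i)}_{s,\gamma^i}\otimes\theta^{(j)}_{t,\gamma^j}$ in \eqref{eq-slice} gives exactly \eqref{eq-key}.

(c) For the first claim, let $Y$ multiply by the same function $x$. The second claim follows from (b), since the systems for different $(s,t)$ have no unknowns in common.
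\end{proof}

The proof uses only the finite-dimensional spans of the conditional distributions, and not (A2). Theorem~\ref{thm-graph} and the ``if'' part of Theorem~\ref{thm-main}(a) therefore hold, with the same proofs, for observed variables in arbitrary measurable spaces. Assumption (A3) then means that the $q_j$ conditional distributions of $y_j$ are linearly independent.

\subsection{Connections to related work}

For star forests, the ``if'' part of Theorem~\ref{thm-main}(a) can also be deduced from Kruskal's theorem, or from the simultaneous diagonalization argument of \citet{LRA}. That route needs two groups of observed variables with independent columns across all latent classes, and the triangle shows that such groups need not exist. We keep the idea of diagonalization, but apply it to one pair of observed variables at a time. Decomposing a tensor by means of its adjoint algebras or its centroid is an established method in algebra \citep{BMW,CFJ}. What is new here is their computation for the model \eqref{eq-model}, and the criterion that results.

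\citet{Kivva} recover the graph and the latent distribution under (S), given an oracle that returns the mixture components of the observed distribution. Under our assumptions no oracle is needed. The last step in the proof of Theorem~\ref{thm-graph}, an inversion over subsets, is taken from their paper.

\citet{LeeGu} prove that (S) and three children per latent variable are necessary in their model, and note that these conditions are not sufficient there. Corollary~\ref{cor-graph}(b) shows that they are exactly sufficient for tables of full rank. Their notion of identifiability admits competing graphs whose tables have lower rank, so their necessity result does not conflict with Theorem~\ref{thm-main}. The results of \citet{LeeGu} and \citet{ZWG}, and the characterization of identifiable graphs in Boolean factor models by \citet{LinXu}, allow binary responses with several parents. Such responses violate (A3), so those results are not special cases of Theorem~\ref{thm-main}.

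\section{Extensions beyond regular parameters}\label{sec-ext}

In this section $\G$ and $r$ are known.

\subsection{Vanishing proportions and tables of low rank}\label{sec-zero}

The next theorem drops (A1), and puts no rank condition on the observed variables outside a core.

\begin{theorem}\label{thm-core}
Assume (A2), and let $F$ be a core.
\begin{itemize}
\item[(a)] For $i\in F$, the table $\Theta^{(i)}$ is identifiable if and only if no pair $\{i,j\}\subseteq F$ has a tie.
\item[(b)] If no pair in $F$ has a tie, then for every equivalent parameter there is a bijection $\phi$ from the support of $\nu$ onto that of $\bar\nu$ which satisfies \eqref{eq-relabel} on the support of $\nu$.
\item[(c)] Suppose that every latent variable has a pure child in $F$, or else that (A1) holds and $\ch(k)\cap F\not\subseteq\ch(l)\cap F$ for all $k\neq l$. Then $\Pi$ determines the joint distribution of $(a,y)$, up to permuting the states of each latent variable, if and only if no pair in $F$ has a tie.
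\end{itemize}
\end{theorem}

If $F$ consists of two pure children of each latent variable, the functions $f$ and $h$ in \eqref{eq-key} are constants. This gives the following.

\begin{corollary}\label{cor-pure}
Assume (A2), and that every state of every latent variable has positive probability. Let $F$ consist of two pure children of each latent variable, with tables of full column rank. Then $\Pi$ determines the joint distribution of $(a,y)$ up to permutations of states if and only if, for every $k$, the $r_k$ conditional distributions of $\big(a_{-k},(y_l)_{l\notin F}\big)$ given $a_k$ are pairwise distinct.
\end{corollary}

In particular, the blessing of dependence in the BLESS model needs no positivity of $\nu$ beyond the latent variables being nonconstant. Corollary~\ref{cor-pure} also applies to binary responses, with any number of further observed variables having several parents. There it turns sufficient conditions of the type given by \citet{Xu} into an exact one.

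\subsection{Star forests with more latent states than observed categories}

Now let $\G$ be a star forest and drop (A3) entirely. Put
\[
D_k=\prod_{j\in\ch(k)}d_j,\qquad m_k=\sum_{j\in\ch(k)}(d_j-1),\qquad R_k=\prod_{l\ne k}r_l,
\]
and define the \emph{capacity} of $a_k$ by
\[
\kappa_k=\begin{cases}D_k-m_k,&\text{if $a_k$ has exactly two children and one of them is binary,}\\ D_k-m_k-1,&\text{otherwise.}\end{cases}
\]
Call $a_k$ \emph{dominant} if $r_k>R_k$. At most one latent variable is dominant. None is if $K\ge2$ and all $r_k$ are equal.

\begin{theorem}[Sharp threshold for star forests]\label{thm-cap}
Let $\G$ be a star forest.
\begin{itemize}
\item[(a)] If the model is generically identifiable, then $r_k\le\kappa_k$ for all $k$.
\item[(b)] If no latent variable is dominant, the converse holds.
\item[(c)] Suppose that $r_l\le\kappa_l$ for all $l$ and that $a_k$ is dominant. Consider the latent class model with $r_k$ classes for the children of $a_k$ and one further variable with $R_k$ categories. The star forest model is generically identifiable if and only if this latent class model is.
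\end{itemize}
\end{theorem}

For example, when no latent variable is dominant, two children with $d\ge3$ categories identify up to $(d-1)^2$ states, and $m\ge3$ binary children identify up to $2^m-m-1$ states. Neither bound can be raised. Part (b) adapts the known argument for unbalanced tensors \citep{CO,BCO}, where the complex decompositions at the threshold are also counted. Part (a) needs more, because a second decomposition must be real and positive on a set of positive measure.

\section{Checking identifiability from the observed distribution}\label{sec-check}

In the BLESS model, \citet{Gu22} checks identifiability by testing independence between groups of observed variables. The two illustrations above show that this does not suffice in general. A rank condition takes its place.

\begin{proposition}\label{prop-check}
Let the parameter be regular, assume (T) and (S), and let $\ch(k)=\{i,j\}$. The solutions $(X,Y)\in\End(V_i)\times\End(V_j)$ of the linear system $X\circ_i\Pi=Y\circ_j\Pi$ form a space of dimension $r_k+\tau_k$.
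\end{proposition}

So the parameter is identifiable exactly when this dimension equals $r_k$ for every latent variable with two children. The system is built from $\Pi$ alone, and no model has to be fitted. We do not develop the sampling theory of the corresponding test.

\section{Discussion}\label{sec-disc}

For tables of full column rank, Theorems~\ref{thm-graph} and~\ref{thm-main} settle identifiability for every measurement graph and all numbers of latent states. The blessing of dependence turns out to be the simplest case of a statement about log-linear interactions.

We have not obtained a criterion for all graphs with no rank assumption at all. The assumption cannot simply be deleted: with binary responses, the triangle has $16$ parameters and only $7$ degrees of freedom. A complete answer would include the case $K=1$, the generic identifiability of latent class models of all sizes. To our knowledge, even the complex version of that problem is open \citep[see][]{COV}. Theorem~\ref{thm-cap} shows that, for star forests, nothing beyond this classical problem remains. Recovering an unknown graph in the settings of Section~\ref{sec-ext} is a further question that we have not addressed.

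\appendix
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{S.\arabic{equation}}

\section*{Supplement}

We use the following elementary fact several times.
\begin{itemize}
\item[($*$)] If a function on a Cartesian product depends only on the coordinates in $T_1$, and also only on those in $T_2$, then it depends only on those in $T_1\cap T_2$.
\end{itemize}

\section{Proof of the main result}

We first prove Theorem~\ref{thm-core}, from which parts (a) and (b) of Theorem~\ref{thm-main} will follow.

\subsection{Proof of Theorem~\ref{thm-core}}

Let $(\bar\nu,\bar\Theta)$ be any equivalent parameter. For $j\in F$, the space $V_j$ has dimension $q_j$. It lies in the span of those columns of $\bar\Theta^{(j)}$ whose parent values have positive probability under $\bar\nu$. So all $q_j$ columns are of this kind, and they are independent. Thus $F$ is a core for $(\bar\nu,\bar\Theta)$ too, and Lemma~\ref{lem-key} applies to both parameters with the same spaces $V_i$ and $\A_{ij}$.

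\medskip\noindent\textbf{Part (a), sufficiency.}
Suppose that no pair $\{i,j\}\subseteq F$ has a tie. For $k\in\pa(i)$, define $X_k\in\End(V_i)$ by $X_k\bar\theta^{(i)}_\beta=\beta_k\bar\theta^{(i)}_\beta$, and choose a child $j\in F\setminus\{i\}$ of $a_k$. Lemma~\ref{lem-key}(c), applied to $(\bar\nu,\bar\Theta)$, gives $X_k\in\A_{ij}$. Applied to $(\nu,\Theta)$, it shows that $X_k$ is diagonal in the columns of $\Theta^{(i)}$.

So each column of $\Theta^{(i)}$ is a common eigenvector of the $X_k$, $k\in\pa(i)$. The vectors $\bar\theta^{(i)}_\beta$ have distinct tuples of eigenvalues, so every common eigenvector is a multiple of one of them. Proportional probability vectors are equal. Hence $\Theta^{(i)}$ and $\bar\Theta^{(i)}$ have the same columns.

\medskip\noindent\textbf{Part (a), necessity.}
Let $(f,h)$ be a nonzero solution of \eqref{eq-key} with $s\ne t$. Define $X$ and $Y$ by \eqref{eq-XY}, with $(f_{st},h_{st})=(f,h)$ and all other coefficients zero. Then $X^2=0$ and $X\circ_i\Pi=Y\circ_j\Pi$, so $X\circ_i(Y\circ_j\Pi)=0$. Therefore
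\begin{equation}\label{eq-move}
(I+\varepsilon X)\circ_i\big((I-\varepsilon Y)\circ_j\Pi\big)=\Pi\qquad\text{for all }\varepsilon.
\end{equation}
Thus \eqref{eq-model} remains true when $I+\varepsilon X$ is applied to the columns of $\Theta^{(i)}$ and $I-\varepsilon Y$ to those of $\Theta^{(j)}$. For small $\varepsilon$ the new columns are positive, by (A2). Divide each by its sum, and multiply $\nu_\alpha$ by the sums of the two columns that $\alpha$ uses. The new proportions add up to one because the entries of $\Pi$ do. We obtain an equivalent parameter whose $i$th table has the columns
\[
\frac{\theta^{(i)}_{t,\gamma^i}+\varepsilon f(\gamma^i)\,\theta^{(i)}_{s,\gamma^i}}{1+\varepsilon f(\gamma^i)}
\]
among its columns. When $\varepsilon f(\gamma^i)\ne0$, this vector is not a column of $\Theta^{(i)}$, by linear independence.

\medskip\noindent\textbf{Part (b).}
By (a), the two parameters give the same basis of $V_j$ for each $j\in F$. Expand $\Pi$ in the product of these bases, with coefficients that are vectors indexed by $z$. By \eqref{eq-core}, the nonzero coefficients occur exactly at the tuples $(\theta^{(j)}_{\alpha^j})_{j\in F}$ with $\nu_\alpha>0$. These tuples are distinct, and the coefficient is $\mu(\alpha,\cdot)$. The same holds for $(\bar\nu,\bar\Theta)$. Matching the tuples gives a bijection $\phi$ between the supports, with $\bar\theta^{(j)}_{\phi(\alpha)^j}=\theta^{(j)}_{\alpha^j}$ for $j\in F$ and $\bar\mu(\phi(\alpha),\cdot)=\mu(\alpha,\cdot)$. Taking marginals in $z$ gives the rest of \eqref{eq-relabel}.

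\medskip\noindent\textbf{Part (c).}
A tie rules out uniqueness by (a), since every column of $\Theta^{(i)}$ has positive probability. Suppose there is no tie, and take $\phi$ from (b). For $j\in F$ the columns of $\bar\Theta^{(j)}$ are distinct, so $\phi(\alpha)^j$ is a function of $\alpha^j$. Hence $\phi(\alpha)_k$ is a function of $\alpha^j$ for each $j\in\ch(k)\cap F$.

If one such $y_j$ is a pure child, then $\phi(\alpha)_k=\sigma_k(\alpha_k)$ for some map $\sigma_k$ of $[r_k]$. Under the second hypothesis, $\phi$ is defined on all of $\Omega$ and $\bigcap_{j\in\ch(k)\cap F}\pa(j)=\{k\}$, so ($*$) gives the same conclusion. Every state of $a_k$ has positive probability under $\bar\nu$. So $\sigma_k$ is onto, and is a permutation. \qed

\subsection{Proof of Theorem~\ref{thm-main}}

By Proposition~\ref{prop-nec}, proved below, we may assume (T) and (S). Take $F=[p]$.

\medskip\noindent\textbf{Parts (a) and (b).}
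By (S), either $E_{ij}$ is empty, or $E_{ij}=\{k\}$ and $\pa(i)\cap\pa(j)=\{k\}$. In the second case $\gamma^i$ and $\gamma^j$ involve disjoint sets of coordinates, so they vary freely of each other.

Let $(f,h)$ be a nonzero solution of \eqref{eq-key}. Since $\nu$ is positive and $f$ is nonzero somewhere, $h$ is nowhere zero. Then $f$ is nowhere zero either, and $f(\gamma^i)/h(\gamma^j)=\nu(s,\gamma)/\nu(t,\gamma)$. This gives \eqref{eq-tie} with $u=\log|f|$ and $v=-\log|h|$. Conversely, \eqref{eq-tie} gives the solution $(e^u,e^{-v})$. A linear space of functions whose nonzero members have no zeros has dimension at most one. Therefore
\begin{equation}\label{eq-dim}
\text{the solution space of \eqref{eq-key} has dimension }
\begin{cases}1,&\text{if $s=t$ or $s,t$ are tied,}\\0,&\text{otherwise.}\end{cases}
\end{equation}
Parts (b) and (a) now follow from Theorem~\ref{thm-core}(a) and (c).

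\medskip\noindent\textbf{Part (c).}
All entries of $\Pi$ are positive, so the Fisher information has the same kernel as the differential of the map $(\nu,\Theta)\mapsto\Pi$. Let $(\dot\nu,\dot\Theta)$ lie in this kernel. Apply to $\dot\Pi=0$ a form vanishing on $V_j$ in factor $j$, and the dual form of $\theta^{(l)}_{\alpha^l}$ in each factor $l\ne j$. This shows that $\dot\theta^{(j)}_{\alpha^j}\in V_j$. So $\dot\theta^{(j)}_\beta=X_j\theta^{(j)}_\beta$ for an operator $X_j$ whose matrix, in the basis of columns, has zero column sums. The equation $\dot\Pi=0$ becomes
\begin{equation}\label{eq-tan}
\sum_\alpha\dot\nu_\alpha\bigotimes_l\theta^{(l)}_{\alpha^l}+\sum_jX_j\circ_j\Pi=0 .
\end{equation}

Expand \eqref{eq-tan} in the product basis, which is indexed by tuples $(\beta_1,\ldots,\beta_p)$. Call a tuple \emph{consistent} if it equals $(\alpha^1,\ldots,\alpha^p)$ for some $\alpha$. The $\dot\nu_\alpha$ and the diagonal entries of the $X_j$ contribute only to consistent tuples. By (T), the off-diagonal entries contribute only to inconsistent tuples. The off-diagonal entries determine the diagonal ones, through the column sums. The consistent tuples then determine $\dot\nu$, and $\sum_\alpha\dot\nu_\alpha=0$ follows by summing the entries of \eqref{eq-tan}. So the kernel is isomorphic to the space of off-diagonal entries that satisfy the equations at inconsistent tuples.

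Consider the tuple obtained from $\alpha$ by replacing $\alpha^i$ with $\beta\ne\alpha^i$. From $X_i$ it receives only the term $\nu_\alpha X_i(\beta,\alpha^i)$. It receives a term from $X_j$, $j\ne i$, only if there is an $\alpha'$ with $\alpha'^i=\beta$ and $\alpha'^l=\alpha^l$ for all $l\ne i,j$. Then $\alpha'$ differs from $\alpha$ exactly in a coordinate $k$ with $\ch(k)=\{i,j\}$. So $\beta$ differs from $\alpha^i$ only in that coordinate, and this determines $k$ and $j$. In that case, with $\alpha=(t,\gamma)$ and $\beta=(s,\gamma^i)$, the equation at this tuple is
\[
\nu(t,\gamma)\,X_i\big((s,\gamma^i),(t,\gamma^i)\big)+\nu(s,\gamma)\,X_j\big((t,\gamma^j),(s,\gamma^j)\big)=0,
\]
which is \eqref{eq-key} with the sign of $h$ reversed. In every other case the equation is $X_i(\beta,\alpha^i)=0$. The systems for different $k$ and different ordered pairs $(s,t)$ have no unknowns in common. By \eqref{eq-dim}, the kernel has dimension $\tau$.

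For each of the $\tau$ ordered tied pairs, take the transformation in \eqref{eq-move}, with its own $\varepsilon$. Their composition is a tensor product of operators on the spaces $V_j$, and it fixes $\Pi$. Apply these operators to the columns and normalize as before. This gives a smooth $\tau$-parameter family of equivalent parameters. Its derivatives at zero are linearly independent, because their off-diagonal parts are the $\tau$ solutions just found.

Finally, choose a maximal set of entries of $\Pi$ with independent differentials at $(\nu,\Theta)$. Their common level set is locally a manifold of dimension $\tau$, and it contains all equivalent parameters. By the inverse function theorem, our family fills a neighborhood of $(\nu,\Theta)$ in this manifold. \qed

\section{Proofs of the other results}

\subsection{Proof of Proposition~\ref{prop-nec}}

Suppose $\ch(k)=\{j\}$. Let $M$ be an $r_k\times r_k$ matrix near the identity whose columns sum to one. Put $\bar\theta^{(j)}_{t,\gamma^j}=\sum_sM_{st}\theta^{(j)}_{s,\gamma^j}$ and $\bar\nu(\cdot,\gamma)=M^{-1}\nu(\cdot,\gamma)$, and keep the other tables. This is an equivalent parameter. By (A3), different $M$ give different parameters, while there are only finitely many relabelings.

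Suppose $\ch(k)\subseteq\ch(l)$ with $k\ne l$. Let $\psi$ be the involution of $\Omega$ that exchanges states $1$ and $2$ of $a_k$ when $a_l=1$, and does nothing otherwise. Then $\psi(\alpha)^j$ is a function of $\alpha^j$ for every $j$. So $\bar\nu_\alpha=\nu_{\psi(\alpha)}$ and $\bar\theta^{(j)}_{\alpha^j}=\theta^{(j)}_{\psi(\alpha)^j}$ define an equivalent parameter. By (A3), the only bijection $\phi$ that satisfies \eqref{eq-relabel} is $\psi$. Relabelings preserve the number of coordinates in which two elements of $\Omega$ differ. But $\psi$ sends the values $(1,1)$ and $(1,2)$ of $(a_k,a_l)$ to $(2,1)$ and $(1,2)$. \qed

\subsection{Proof of Theorem~\ref{thm-graph}}

In either model, $F=[p]$ is a core. For a nonempty set $S\subseteq[p]$, fix $i\in S$. Let $n(S)$ be the largest number of distinct complex eigenvalues of an operator in $\bigcap_{j\in S\setminus\{i\}}\A_{ij}$, where the empty intersection is $\End(V_i)$. This number is determined by $\Pi$. We claim that
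\begin{equation}\label{eq-nS}
n(S)=q_T,\qquad\text{where }T=\bigcap_{j\in S}\pa(j)=\{k:\ch(k)\supseteq S\}.
\end{equation}
Lemma~\ref{lem-key}(c) gives $n(S)\ge q_T$, and the case $|S|=1$ follows from Lemma~\ref{lem-key}(a).

Let $S=\{i,j\}$ and $X\in\A_{ij}$. By \eqref{eq-XY}, $X$ is block diagonal, with blocks $B(\gamma^i)=(f_{st}(\gamma^i))$ of order $q_E$. Put $H(\gamma^j)=(h_{st}(\gamma^j))$ and $N_\gamma=\operatorname{diag}\nu(\cdot,\gamma)$. Then \eqref{eq-key} says that $B(\gamma^i)N_\gamma=N_\gamma H(\gamma^j)$. Since $N_\gamma$ is invertible, $B(\gamma^i)$ and $H(\gamma^j)$ have the same spectrum. By ($*$), this spectrum depends only on the coordinates of $\gamma$ in $T\setminus E$. So $X$ has at most $q_{T\setminus E}\,q_E=q_T$ distinct eigenvalues.

Let $|S|\ge3$, let $X$ lie in the intersection, and take distinct $j,l\in S\setminus\{i\}$. By \eqref{eq-XY}, a nonzero entry $X(\beta',\beta)$ requires that $\beta$ and $\beta'$ differ only in $E_{ij}$, and also only in $E_{il}$. These sets are disjoint, so $X$ is diagonal, say with entries $x(\beta)$. For every $j\in S\setminus\{i\}$, equation \eqref{eq-key} with $s=t$ shows that $x(\alpha^i)$ is a function of $\alpha^j$. By ($*$), $x$ depends only on the coordinates in $T$. This proves \eqref{eq-nS}.

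Now put $w(S)=\sum_{k:\,\ch(k)=S}\log r_k$. Then $\log n(S)=\sum_{S'\supseteq S}w(S')$, so $\Pi$ determines every $w(S)$, by downward induction on $|S|$. The latent variables have distinct sets of children. They therefore correspond exactly to the sets $S$ with $w(S)>0$, and the one with children $S$ has $e^{w(S)}$ states. \qed

\medskip\noindent\emph{Remark.} In the BLESS model, \citet{Gu22} also allows competing binary star forests that have the same $K$ but violate (T). These are excluded in the same way. Since $\dim V_j=2$, their tables have full rank. If $y_i$ and $y_j$ are siblings in the competing forest, then $\A_{ij}$ contains an operator with two eigenvalues, so they are true siblings by \eqref{eq-nS}. The competing partition of $[p]$ thus refines the true one. Having no more blocks, it equals the true one.

\subsection{Proofs of Corollary~\ref{cor-graph} and Proposition~\ref{prop-check}}

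Since $d_j\ge q_j$, almost every parameter is regular. By Proposition~\ref{prop-nec} we may assume (T) and (S).

(a) Let $\ch(k)=\{i,j\}$. If $\pa(i)$ or $\pa(j)$ equals $[K]$, then \eqref{eq-tie} holds for every $\nu$. Otherwise choose $l\notin\pa(i)$ and $l'\notin\pa(j)$, possibly equal. The indicator of $\{\gamma_l=\gamma_{l'}=1\}$ is not of the form $u(\gamma^i)+v(\gamma^j)$. So \eqref{eq-tie} imposes a nontrivial linear condition on the log odds, and it holds only on a null set. Now apply Theorem~\ref{thm-main}(a).

(b) If every latent variable has three or more children, there are no ties. If one has exactly two, its states are tied when $\nu$ is uniform.

(c) By (S) and the theorem of \citet{Sperner}, $K\le\binom{p}{\lfloor p/2\rfloor}$. To attain the bound, use all subsets of $[p]$ of size $\lceil p/2\rceil$ as sets of children. No observed variable lies in all of them, so (a) applies.

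Proposition~\ref{prop-check} follows from Lemma~\ref{lem-key}(b) by summing the dimensions in \eqref{eq-dim} over all $(s,t)$. \qed

\subsection{Proof of Theorem~\ref{thm-cap}}

Fix $k$ and omit it from $r_k$, $D_k$ and $m_k$. Put $n=D-m$. Let $x_t=\bigotimes_{j\in\ch(k)}\theta^{(j)}_t\in\mathbb R^D$, and let $\Psi_k$ be the matrix with columns $x_1,\ldots,x_r$. When the other tables are fixed, $\Pi$ depends on $\nu$ and on the tables of the children of $a_k$ only through the vectors
\begin{equation}\label{eq-vec}
\sum_t\nu(t,\gamma)\,x_t,\qquad\gamma\in\Omega_{[K]\setminus\{k\}}.
\end{equation}

\noindent\textbf{Step 1: geometry.}
Suppose that $a_k$ has at least two children. The $x_t$ lie on the Segre variety $\Sigma$ of product vectors in complex projective $(D-1)$-space. This variety is smooth and irreducible, lies in no hyperplane, and has dimension $m$ and degree $\delta=m!/\prod_j(d_j-1)!$. We use the general position theorem \citep[Chapter III, Section 1]{ACGH}, applied to a general curve section of $\Sigma$:
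\begin{quote}
There is a nonempty Zariski open set $\mathcal U$ of $n$-dimensional subspaces of $\mathbb C^D$, each of which meets $\Sigma$ transversally in $\delta$ points, any $n$ of them linearly independent.
\end{quote}

We have $\delta=n$ if there are exactly two children and one is binary, and $\delta>n$ otherwise. To see this, start from one child, where $\delta=n=1$, and add children one at a time. Adding a child with $e+1$ categories changes $(\delta,n)$ to $(\delta',n')$, where $n'=D(e+1)-m-e$ and, by induction,
\[
\delta'=\delta\binom{m+e}{e}\ \ge\ n(1+me)=n'+e(n-1)(m-1).
\]
For the second child, the last term is zero and the inequality is strict exactly when $m,e\ge2$. For later children, the last term is positive. So $\kappa_k=n$ if $\delta=n$, and $\kappa_k=n-1$ if $\delta>n$. For a single child, $n=1$ and $\kappa_k=0$.

\medskip\noindent\textbf{Step 2: parts (b) and (c).}
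The independent $n$-tuples of points of $\Sigma$ whose span belongs to $\mathcal U$ form a nonempty Zariski open subset of $\Sigma^n$. So $r\le n$ general points of $\Sigma$ are independent and lie in a member of $\mathcal U$. If $r\le n-1$, their span contains no other point of $\Sigma$, since any $r+1$ points of that section are independent. If $r=n=\delta$, the section has no other point. Positive product distributions are Zariski dense in $\Sigma$. Hence, if $r\le\kappa_k$, then for almost all tables $\Psi_k$ has full column rank, and its column space contains no product distribution other than its columns.

Assume this for all $k$. Arrange $\Pi$ as a matrix whose rows are indexed by the values of the children of $a_k$. This matrix is
\[
\Psi_k\,N_k\Big(\bigotimes_{l\ne k}\Psi_l\Big)^{\!\top},
\]
where $N_k$ is $\nu$ arranged as an $r_k\times R_k$ matrix. If $a_k$ is not dominant, $N_k$ has rank $r_k$ for almost all $\nu$. The displayed matrix then has the same column space as $\Psi_k$. For any equivalent parameter, the $r_k$ columns of $\bar\Psi_k$ must form a basis of this space. They are product distributions, so they are the columns of $\Psi_k$ in some order.

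If no latent variable is dominant, this identifies all tables. It also identifies $\nu$, because $\bigotimes_k\Psi_k$ has full column rank. This proves (b).

If $a_k$ is dominant, the argument identifies every $\Psi_l$ with $l\ne k$. Given these, knowing $\Pi$ is equivalent to knowing $\Psi_kN_k$, the joint distribution of $a_{-k}$ and the children of $a_k$. That distribution follows the latent class model in (c). Its class proportions and its additional table are the distribution of $a_k$ and that of $a_{-k}$ given $a_k$, which smoothly reparametrize $\nu$. So outside a null set, a parameter is identifiable if and only if the corresponding latent class parameter is. This proves (c).

\medskip\noindent\textbf{Step 3: part (a) when $r>n$.}
If $r>D$, the $x_t$ satisfy a linear relation, whose coefficients sum to zero. Adding small multiples of it to one of the vectors $\nu(\cdot,\gamma)$ leaves \eqref{eq-vec} unchanged. This gives infinitely many equivalent parameters.

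If $n<r\le D$, consider the map that sends an independent tuple $(x_1,\ldots,x_r)$ of positive product distributions to its span. Its domain has dimension $rm$. The Grassmannian has dimension $r(D-r)$, which is smaller. On the nonempty open set where the map has maximal rank, its fibers are manifolds of positive dimension. Move the tuple slightly within its fiber, and expand the vectors \eqref{eq-vec} in the new basis. The coefficients stay positive and keep their sums. So all parameters in a nonempty open set have infinitely many equivalent parameters.

\medskip\noindent\textbf{Step 4: part (a) when $r=n<\delta$.}
We first find a member of $\mathcal U$ that is real and meets $\Sigma$ in real points. For each child $j$, choose real linear forms $\ell_{1j},\ldots,\ell_{mj}$ on $\mathbb R^{d_j}$, any $d_j$ of which are independent. Let $L_0$ be the common kernel of the forms $\ell_b=\bigotimes_j\ell_{bj}$, $b\in[m]$.

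A product vector $\bigotimes_jv_j$ lies in $L_0$ when each $b$ has some $j$ with $\ell_{bj}(v_j)=0$. Each $v_j$ is annihilated by at most $d_j-1$ of the forms, and $\sum_j(d_j-1)=m$. So each $v_j$ is annihilated by exactly $d_j-1$ forms, and each $b$ has exactly one such $j$. This gives exactly $\delta$ points of $\Sigma$, all real. At each of them, the differential of $\ell_b$ along $\Sigma$ is a nonzero multiple of that of the corresponding $\ell_{bj}$, and these $m$ differentials are independent. Thus $\dim L_0=n$ and the intersection is transversal. By the implicit function theorem, every real subspace near $L_0$ also meets $\Sigma$ in $\delta$ real points. Such subspaces are Zariski dense, so one of them, $L$, belongs to $\mathcal U$.

Take $n+1$ points $x_0,\ldots,x_n$ of this section. We may assume that they are positive product distributions. Indeed, in each factor choose a linear form that vanishes on none of the $n+1$ vectors, and scale them so that the form equals one. Then choose a simplex in that affine hyperplane which contains them in its interior, and pass to barycentric coordinates. These changes of basis preserve $\Sigma$, transversality and linear independence.

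Since $x_1,\ldots,x_n$ form a basis of $L$, we have $x_0=\sum_{t=1}^nc_tx_t$ with $\sum_tc_t=1$. Number the points so that $c_1>0$. By transversality, every nearby tuple $(x_1,\ldots,x_n)$ of product distributions also has in its span a positive product distribution near $x_0$. It differs from all $x_t$, and its coefficients $c_t$ vary continuously. Now replace $x_1$ by this further point, and put
\[
\bar\nu(1,\gamma)=\frac{\nu(1,\gamma)}{c_1},\qquad
\bar\nu(t,\gamma)=\nu(t,\gamma)-\frac{c_t}{c_1}\,\nu(1,\gamma)\quad(t\ge2).
\]
The vectors \eqref{eq-vec} do not change. The new proportions sum to one, and they are positive whenever all ratios $\nu(1,\gamma)/\nu(t,\gamma)$, $t\ge2$, are small. The new parameter is not a relabeling of the old one. So a nonempty open set of parameters is not identifiable. Steps 3 and 4 cover all $r>\kappa_k$, which proves (a). \qed

\begin{thebibliography}{99}

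\bibitem[Allman et~al.(2009)]{AMR}
Allman, E.~S., Matias, C. and Rhodes, J.~A. (2009). Identifiability of parameters in latent structure models with many observed variables. \emph{Ann. Statist.} 37, 3099--3132.

\bibitem[Arbarello et~al.(1985)]{ACGH}
Arbarello, E., Cornalba, M., Griffiths, P.~A. and Harris, J. (1985). \emph{Geometry of Algebraic Curves, Volume I}. Springer.

\bibitem[Bocci et~al.(2014)]{BCO}
Bocci, C., Chiantini, L. and Ottaviani, G. (2014). Refined methods for the identifiability of tensors. \emph{Ann. Mat. Pura Appl.} 193, 1691--1702.

\bibitem[Brooksbank et~al.(2020)]{BMW}
Brooksbank, P.~A., Maglione, J. and Wilson, J.~B. (2020). Exact sequences of inner automorphisms of tensors. \emph{J. Algebra} 545, 43--63.

\bibitem[Canino et~al.(2025)]{CFJ}
Canino, S., Flavi, C. and Jelisiejew, J. (2025). Detecting direct sums of tensors and their limits. arXiv:2512.05215.

\bibitem[Chen et~al.(2024)]{Chen}
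Chen, Z., Cai, R., Xie, F., Qiao, J., Wu, A., Li, Z., Hao, Z. and Zhang, K. (2024). Learning discrete latent variable structures with tensor rank conditions. arXiv:2406.07020.

\bibitem[Chiantini and Ottaviani(2012)]{CO}
Chiantini, L. and Ottaviani, G. (2012). On generic identifiability of 3-tensors of small rank. \emph{SIAM J. Matrix Anal. Appl.} 33, 1018--1037.

\bibitem[Chiantini et~al.(2014)]{COV}
Chiantini, L., Ottaviani, G. and Vannieuwenhoven, N. (2014). An algorithm for generic and low-rank specific identifiability of complex tensors. \emph{SIAM J. Matrix Anal. Appl.} 35, 1265--1287.

\bibitem[Gu(2022)]{Gu22}
Gu, Y. (2022). Blessing of dependence: identifiability and geometry of discrete models with multiple binary latent variables. arXiv:2203.04403.

\bibitem[Gu(2025)]{Gu25}
Gu, Y. (2025). Unfolding tensors to identify the graph in discrete latent bipartite graphical models. arXiv:2501.10897.

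\bibitem[Kivva et~al.(2021)]{Kivva}
Kivva, B., Rajendran, G., Ravikumar, P. and Aragam, B. (2021). Learning latent causal graphs via mixture oracles. arXiv:2106.15563.

\bibitem[Kruskal(1977)]{Kruskal}
Kruskal, J.~B. (1977). Three-way arrays: rank and uniqueness of trilinear decompositions, with application to arithmetic complexity and statistics. \emph{Linear Algebra Appl.} 18, 95--138.

\bibitem[Lee and Gu(2025)]{LeeGu}
Lee, S. and Gu, Y. (2025). On theoretical identifiability of discrete latent causal graphical models. arXiv:2505.18410.

\bibitem[Leurgans et~al.(1993)]{LRA}
Leurgans, S.~E., Ross, R.~T. and Abel, R.~B. (1993). A decomposition for three-way arrays. \emph{SIAM J. Matrix Anal. Appl.} 14, 1064--1083.

\bibitem[Lin and Xu(2026)]{LinXu}
Lin, M. and Xu, G. (2026). Characterizing identifiability in Boolean factor models. arXiv:2610.02682.

\bibitem[Sperner(1928)]{Sperner}
Sperner, E. (1928). Ein Satz \"uber Untermengen einer endlichen Menge. \emph{Math. Z.} 27, 544--548.

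\bibitem[Xu(2017)]{Xu}
Xu, G. (2017). Identifiability of restricted latent class models with binary responses. \emph{Ann. Statist.} 45, 675--707.

\bibitem[Zhang et~al.(2026)]{ZWG}
Zhang, W., Wang, Y. and Gu, Y. (2026). Discrete causal representation learning. arXiv:2603.25017.

\end{thebibliography}

\end{document}
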